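# A short proof of exponential relaxation for the run and tumble equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Yoldaş proved that the linear run and tumble equation relaxes exponentially fast to a unique steady state, in every dimension and without symmetry of the chemoattractant. The main work in their proof is the construction of a Lyapunov function adapted to the tumbling rate. We show that this construction is unnecessary. The elementary lower bound that gives mixing also gives confinement, through a one-line identity. The resulting proof is self-contained, has explicit constants, and needs no regularity of the tumbling rate. We also deduce their weakly non-linear theorem, without its smallness condition on the initial datum.

## 1. Introduction

Let $d\ge1$, let $\mathcal V\subset\mathbb R^d$ be the centred ball of volume one, with radius $V_0$, and let $\Omega=\mathbb R^d\times\mathcal V$. The run and tumble equation is

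$$
\partial_t f+v\cdot\nabla_x f=Q_\lambda f,\qquad Q_\lambda f:=\int_{\mathcal V}\lambda(x,v')f(x,v')\,dv'-\lambda f. \tag{1}
$$

Given a signal $M:\mathbb R^d\to\mathbb R$, put $m(x,v)=v\cdot\nabla M(x)$. For a signed measure $\mu$ on $\Omega$, write $\|\mu\|_\phi=\int\phi\,d|\mu|$ and $\|\mu\|=|\mu|(\Omega)$.

### Known results

For $\lambda=1+\chi\operatorname{sgn}(x\cdot v)$, exponential relaxation was proved by Calvez, Raoul and Schmeiser [3] for $d=1$, and by Mischler and Weng [13] for all $d$. Fétique [9] treated more general jump mechanisms with a sufficiently strong bias towards the origin. For general signals the result is due to Evans and Yoldaş [7], under the following hypotheses.

- **(H1)** $\lambda=1-\chi\psi(m)$ with $0<\chi<1$, where $\psi$ is odd and increasing, $|\psi|\le1$, and $s\psi(s)$ is differentiable.
- **(H2)** $M\to-\infty$ at infinity, $\nabla M$ is bounded, and $|\nabla M(x)|\ge m_*>0$ for $|x|>R$.
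- **(H3)** $\nabla^2M$ is bounded and tends to $0$ at infinity.
- **(H4)** $\int_{\mathcal V}m\psi(m)\,dv\ge\tilde\lambda|\nabla M|^k$ for some $\tilde\lambda>0$ and some integer $k\ge1$.

Their main theorem [7, Theorem 1.3] gives a unique steady state $f_\infty$ and the estimate
$$\|f_t-f_\infty\|_\phi\le Ce^{-\sigma t}\|f_0-f_\infty\|_\phi$$
for all probability measures $f_0$. The weight is

$$
\phi=\bigl(1-\gamma m-\beta\gamma\,m\psi(m)\bigr)e^{-\gamma M}, \tag{2}
$$

with explicit, sufficiently small $\gamma,\beta>0$. If $M+\alpha\langle x\rangle$ is bounded for some $\alpha>0$, where $\langle x\rangle=\sqrt{1+|x|^2}$, the estimate also holds for $\phi=e^{\delta\langle x\rangle}$ with $\delta$ small.

Their proof, reviewed in [15], has three parts: a pointwise Lyapunov inequality for (2), a minorisation by iterated Duhamel formulas, and Harris's theorem. The later extensions to other tumbling kernels [8] and to unbounded velocities [1] use variants of (2). I know of no simpler published proof at this generality.

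### The theorem

We use only the following assumptions.

- **(S)** $M$ is twice differentiable, $\nabla M$ and $\nabla^2M$ are bounded, and $M\to-\infty$ and $\nabla^2M\to0$ at infinity.
- **(T)** $\lambda:\Omega\to[\lambda_0,2]$ is Borel, with $0<\lambda_0\le1$. The function $g:=(1-\lambda)m$ is nonnegative, and $\int_{\mathcal V}g(x,v)\,dv\ge\theta>0$ for $|x|>R$.

Define

$$
A=V_0\|\nabla M\|_\infty,\qquad c(t)=\lambda_0^2e^{-2t}t^{-d},\qquad \kappa=c(6)\,\theta,\qquad \gamma_0=\frac{\kappa}{256A^2}.
$$

Since $g\le|m|\le A$, we have $\kappa\le\theta\le A$, so $\gamma_0A\le1/256$. Let $\mu P_t$ denote the solution of (1) with initial datum $\mu$.

**Theorem 1.** *Assume (S) and (T). Then (1) has a unique stationary probability measure $f_\infty$. Let $0<\gamma\le\gamma_0$, and let $\phi$ be any weight lying between two positive multiples of $e^{-\gamma M}$. Then $\|f_\infty\|_\phi<\infty$, and there are explicit $C,\sigma>0$ such that*

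$$
\|\mu P_t\|_\phi\le Ce^{-\sigma t}\|\mu\|_\phi\qquad\text{for all }t\ge0\text{ and all }\mu\text{ with }\mu(\Omega)=0. \tag{3}
$$

*In particular, $\|f_t-f_\infty\|_\phi\le Ce^{-\sigma t}\|f_0-f_\infty\|_\phi$ for every probability measure $f_0$.*

This contains the whole of [7, Theorem 1.3]. Under (H1)–(H4) we have $g=\chi m\psi(m)\ge0$, so (S) and (T) hold with $\lambda_0=1-\chi$ and $\theta=\chi\tilde\lambda m_*^k$. The bracket in (2) is within $1/128$ of $1$ for every $\beta\in[0,1]$, including the value $\chi/(1+\chi)$ used in [7]. If $M+\alpha\langle x\rangle$ is bounded, then $e^{\delta\langle x\rangle}$ is an admissible weight for $\delta=\alpha\gamma$.

### What is new

The confining effect of tumbling is measured by $g$, which vanishes when $v\perp\nabla M$. Only its velocity average is bounded below. The last term of (2) is there to produce this average in a pointwise inequality. One must then differentiate $m\psi(m)$, tune $\beta$, and absorb the resulting errors, distinguishing cases according to $k$.

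Our observation is that **the minorisation, which is needed anyway, already performs this average**. We therefore prove it first and use it twice. The Lyapunov computation is replaced by the identity (6), and no function of the tumbling rate is ever differentiated.

As a result, oddness, monotonicity and continuity of $\psi$ play no role. For example, under (H2) and (H3), Theorem 1 covers the one-sided response $\psi(s)=\mathbf 1_{s>0}$. It also covers the threshold response $\psi(s)=\operatorname{sgn}(s)\mathbf 1_{|s|>s_0}$ with $0\le s_0<V_0m_*$.

The constants are not optimised. In particular, $\gamma_0$ contains a factor $e^{-12}6^{-d}$ that the pointwise computation avoids.

The other ingredients are known ideas, and we prove what we use. Minorisation by two jumps appears in [4, 7]. The quantity $M+m$ corresponds to the first two terms of (2), a weight which goes back to [13]. Measuring drift over several time steps, and exponentiating bounded increments, are classical devices [12, 11]. Step 3 is the Hairer–Mattingly proof of Harris's theorem [10], in a form close to that of Cañizo and Mischler [5].

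## 2. Proof of Theorem 1

Solutions of (1) are measure-valued, and the equation is understood in integrated form along free transport. They are unique by Gronwall's lemma, since $Q_\lambda$ is bounded in total variation.

As in [7], the solution is the law of the following process $z_t=(x_t,v_t)$. The position moves with velocity $v_t$, and a Poisson clock rings at rate $2$. At the $i$-th ring we draw independent uniform variables $u_i\in[0,2]$ and $\xi_i\in\mathcal V$. The velocity is replaced by $\xi_i$ if $u_i$ is at most the current value of $\lambda$.

Write $P_t(z,\cdot)$ for the law of $z_t$ started at $z=(x,v)$, and $P_th(z)=\mathbb E_zh(z_t)$. Splitting an increment of $h$ into runs and jumps gives Dynkin's formula [2]:

$$
P_th-h=\int_0^tP_sLh\,ds,\qquad Lh=v\cdot\nabla_xh+\lambda\Bigl(\int_{\mathcal V}h(x,v')\,dv'-h\Bigr). \tag{4}
$$

We use it only for $h=M+m$, which has bounded jumps and a bounded derivative along runs.

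### Step 1. Two tumbles spread the particle

We claim that, for $t\ge5$ and every $z=(x,v)$,

$$
P_t(z,dy\,dv')\ \ge\ c(t)\,\mathbf 1_{\{|y-x|<(t-4)V_0\}}\,dy\,dv'. \tag{5}
$$

Consider the event that the clock rings exactly twice in $[0,t]$, at times $r\in[0,1]$ and $s\in[t-1,t]$, and that $u_1,u_2\le\lambda_0$. It has probability $4e^{-2t}(\lambda_0/2)^2=\lambda_0^2e^{-2t}$ and is independent of $\xi_1,\xi_2$. On this event both rings are tumbles, so

$$
v_t=\xi_2,\qquad x_t=\bigl[x+rv+(t-s)\xi_2\bigr]+(s-r)\xi_1 .
$$

Given $r,s,\xi_2$, the point $x_t$ is uniform on a ball of volume $(s-r)^d\le t^d$. This ball has radius at least $(t-2)V_0$ and centre within $2V_0$ of $x$. It therefore contains $\{|y-x|<(t-4)V_0\}$, which proves (5).

### Step 2. Spreading implies confinement

Put $U=M+m$. We have $LM=m$. Since $\int_{\mathcal V}v\,dv=0$, we also have $Lm=v^{\mathsf T}\nabla^2M\,v-\lambda m$. Hence

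$$
LU=g+v^{\mathsf T}\nabla^2M\,v. \tag{6}
$$

The function $P_tg$ is nonnegative for all $t$. For $5\le t\le6$ and $|x|>R+V_0$, (5) and (T) give

$$
P_tg(z)\ \ge\ c(6)\int_{|y-x|<V_0}\int_{\mathcal V}g(y,v')\,dv'\,dy\ \ge\ \kappa .
$$

Choose $R_1\ge R+V_0$ so that $6V_0^2|\nabla^2M(y)|\le\kappa/2$ whenever $|y|>R_1-6V_0$. The particle travels at most $6V_0$ by time $6$. So (4) and (6) show that $D=U(z_6)-U(z)$ satisfies

$$
\mathbb E_zD\ge\kappa/2\qquad\text{for }|x|>R_1 .
$$

Now let $w=e^{-\gamma U}$. This weight is comparable to $e^{-\gamma M}$, so it suffices to prove the theorem for $\phi=w$. Subtracting a constant from $M$, we may assume $w\ge1$. Since $\frac{d}{dt}M(x_t)=m(z_t)$ and $|m|\le A$, every path satisfies

$$
|U(z_t)-U(z)|\le(t+2)A. \tag{7}
$$

In particular $|D|\le8A$ and $|\gamma D|\le1/32$. Using $e^{-y}\le1-y+y^2$ for $|y|\le1$, we find for $|x|>R_1$ that

$$
\frac{P_6w(z)}{w(z)}=\mathbb E_ze^{-\gamma D}\le1-\frac{\gamma\kappa}2+64\gamma^2A^2\le1-\frac{\gamma\kappa}4=:q .
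$$

For $|x|\le R_1$ we simply have $P_6w\le B:=2\sup_{|x|\le R_1}w$. Thus $P_6w\le qw+B$ everywhere. Iterating,

$$
P_{6n}w\le q^nw+b,\qquad b:=B/(1-q). \tag{8}
$$

### Step 3. Contraction

The set $K=\{w\le8b\}$ is bounded. Fix $\tau=6n$ so large that $q^n\le1/4$ and $|x|\le(\tau-5)V_0$ on $K$. Put $a=c(\tau)\le1/2$, and let $\nu$ be the uniform probability measure on $\mathcal V\times\mathcal V\subset\Omega$. By (5), the measure $P_\tau(z,\cdot)-a\mathbf 1_K(z)\nu$ is nonnegative. Its mass is $1-a\mathbf 1_K(z)$.

Let $\mu(\Omega)=0$ and $\|\mu\|_w<\infty$. Then $|\mu(K)|\le|\mu|(K^c)\le\|\mu\|_w/(8b)$, and so

$$
\begin{aligned}
\|\mu P_\tau\|&\le\|\mu\|-a|\mu|(K)+a|\mu(K)|\\
&\le(1-a)\|\mu\|+2a|\mu|(K^c)\le(1-a)\|\mu\|+\frac a{4b}\|\mu\|_w .
\end{aligned}
$$

By (8), we also have $\|\mu P_\tau\|_w\le\frac14\|\mu\|_w+b\|\mu\|$. The norm $[\mu]:=\|\mu\|+\frac a{2b}\|\mu\|_w$ therefore satisfies

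$$
[\mu P_\tau]\le\Bigl(1-\frac a2\Bigr)\|\mu\|+\frac34\cdot\frac a{2b}\|\mu\|_w\le\Bigl(1-\frac a2\Bigr)[\mu]. \tag{9}
$$

Write $t=j\tau+s$ with $0\le s<\tau$. Apply (9) $j$ times, and use the bound $P_sw\le e^{\gamma A(\tau+2)}w$ from (7). This gives (3) for $\phi=w$, with

$$
\sigma=\frac a{2\tau},\qquad C=2\Bigl(1+\frac{2b}a\Bigr)e^{\gamma A(\tau+2)} .
$$

By (9), $P_\tau$ is a strict contraction of the complete metric space of probability measures with finite $w$-norm. Let $f_\infty$ be its fixed point. Each $f_\infty P_t$ is also a fixed point in this space, so $f_\infty P_t=f_\infty$.

Finally, for any probability measure $f_0$, (3) and dominated convergence give

$$
\|f_0P_t-f_\infty\|\le\int\|P_t(z,\cdot)-f_\infty\|\,f_0(dz)\longrightarrow0. \tag{10}
$$

So there is no other stationary probability measure. ∎

## 3. The weakly non-linear equation

The proof of the main theorem is complete. We now show that the second theorem of [7] follows from (3) for a single fixed signal.

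Assume (H1)–(H4), with $\psi$ Lipschitz and $M+\alpha\langle x\rangle$ bounded. Let $N\ge0$ be smooth and compactly supported, and let $\eta>0$. For a probability measure $F$ with spatial marginal $\rho_F$, set

$$
M_F=M+\log(1+\eta N*\rho_F),\qquad\lambda_F=1-\chi\psi(v\cdot\nabla M_F).
$$

The weakly non-linear equation of [7], where $e^M$ is called $S_\infty$, is

$$
\partial_tF+v\cdot\nabla_xF=Q_{\lambda_F}F. \tag{11}
$$

Fix $0<\delta\le\alpha\gamma_0$, and let $\|\cdot\|_{**}$ be the norm with weight $e^{\delta\langle x\rangle}$. Let $C,\sigma$ be the constants of (3) for this norm, and put

$$
\ell=\|f_\infty\|_{**}\ge1,\qquad\varepsilon=2\eta\chi V_0\operatorname{Lip}(\psi)\|\nabla N\|_\infty .
$$

**Theorem 2.** *Suppose $\eta$ is so small that $\eta\|N\|_\infty\le1$ and $12C\ell\varepsilon\le\sigma$. Then (11) has a unique stationary probability measure $F_\infty$. It satisfies $\|F_\infty\|_{**}\le2\ell$, and for every probability measure $F_0$,*

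$$
\|F_t-F_\infty\|_{**}\le Ce^{-\sigma t/2}\|F_0-F_\infty\|_{**}.
$$

In [7, Theorem 1.5] this estimate is proved only when $\|F_0\|_{**}$ lies below a threshold of order $1/\eta$. As in the proof given there, the admissible range of $\eta$ depends on all the data, including $N$. Related perturbation arguments appear in [6, 14].

*Proof.* From $\nabla M_F-\nabla M=\eta(\nabla N*\rho_F)/(1+\eta N*\rho_F)$ we obtain

$$
\|\lambda_F-\lambda\|_\infty\le\varepsilon,\qquad\|\lambda_F-\lambda_G\|_\infty\le\varepsilon\|F-G\|. \tag{12}
$$

Apart from $0\le\lambda_F\le2$, these are the only properties of the map $F\mapsto\lambda_F$ that we use.

*Well-posedness.* Given a measurable curve $G$ of probability measures, run the process of Section 2 from $F_0$, with rate $\lambda_{G_s}$ at time $s$. Call its law $\Phi(G)_t$. Solutions of (11) are the fixed points of $\Phi$.

Two such processes, driven by the same random variables, agree until some $u_i$ falls between their two rates. Hence
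$$\|\Phi(G)_t-\Phi(G')_t\|\le2\varepsilon\int_0^t\|G_s-G'_s\|\,ds,$$
and Picard iteration gives a unique global solution. Since speeds are bounded, $\|F_t\|_{**}\le e^{\delta V_0t}\|F_0\|_{**}$.

*Comparison of two solutions.* Put $J(F)=Q_{\lambda_F-\lambda}F$. Duhamel's formula reads

$$
F_t=F_0P_t+\int_0^tJ(F_s)P_{t-s}\,ds. \tag{13}
$$

For bounded $h$, the measure $Q_h\mu$ has mass zero and $\|Q_h\mu\|_{**}\le2\|h\|_\infty\|\mu\|_{**}$. We split
$$J(F)-J(G)=Q_{\lambda_F-\lambda}(F-G)+Q_{\lambda_F-\lambda_G}G.$$
If $\|G\|_{**}\le2\ell$, then (12) gives

$$
\|J(F)-J(G)\|_{**}\le2\varepsilon(1+2\ell)\|F-G\|_{**}\le\frac\sigma{2C}\|F-G\|_{**}.
$$

No bound on the size of $F$ is needed here.

Let $F,G$ be solutions with $\|F_0\|_{**}<\infty$ and $\sup_t\|G_t\|_{**}\le2\ell$. By (3) and (13), the function $y(t)=e^{\sigma t}\|F_t-G_t\|_{**}$ satisfies $y(t)\le Cy(0)+\frac\sigma2\int_0^ty$. Gronwall's lemma yields

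$$
\|F_t-G_t\|_{**}\le Ce^{-\sigma t/2}\|F_0-G_0\|_{**}. \tag{14}
$$

*The steady state.* Let $G$ be the solution with $G_0=f_\infty$. By (3) and (13), the finite quantity $Y=\sup_{s\le t}\|G_s\|_{**}$ satisfies
$$Y\le\ell+\frac{2C\varepsilon}{\sigma}Y\le\ell+\frac Y6.$$
Thus $\|G_t\|_{**}\le2\ell$ for all $t$.

Applying (14) with $F_t=G_{t+s}$ gives $\|G_{t+s}-G_t\|_{**}\le3\ell Ce^{-\sigma t/2}$. So $G_t$ converges to a probability measure $F_\infty$ with $\|F_\infty\|_{**}\le2\ell$.

If $F$ is the solution started from $F_\infty$, then (14) gives $\|F_t-G_{s+t}\|_{**}\le C\|F_\infty-G_s\|_{**}$. Letting $s\to\infty$ shows that $F_t=F_\infty$, so $F_\infty$ is stationary. The claimed estimate is (14) with $G\equiv F_\infty$. It is trivial when $\|F_0\|_{**}=\infty$.

*Uniqueness.* Let $H$ be any stationary probability measure of (11). The constant map $F\mapsto\lambda_H$ satisfies (12), so the preceding argument applies to the linear equation with rate $\lambda_H$. That equation therefore has a steady state $H'$, with $\|H'\|_{**}<\infty$, which attracts every Dirac mass.

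As in (10), $H'$ attracts every probability measure in total variation. Since $H$ is stationary for the same linear equation, $H=H'$. Thus $\|H\|_{**}<\infty$, and (14) forces $H=F_\infty$. ∎

## References

1. É. Bouin, J. Evans, L. Ziviani, *Sub-exponential tails in biased run and tumble equations with unbounded velocities*, arXiv:2505.08061.
2. M. H. A. Davis, *Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models*, J. Roy. Statist. Soc. B 46 (1984).
3. V. Calvez, G. Raoul, C. Schmeiser, *Confinement by biased velocity jumps: aggregation of Escherichia coli*, Kinet. Relat. Models 8 (2015).
4. J. A. Cañizo, C. Cao, J. Evans, H. Yoldaş, *Hypocoercivity of linear kinetic equations via Harris's theorem*, Kinet. Relat. Models 13 (2020).
5. J. A. Cañizo, S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, arXiv:2110.09650.
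6. J. A. Cañizo, H. Yoldaş, *Asymptotic behaviour of neuron population models structured by elapsed-time*, Nonlinearity 32 (2019).
7. J. Evans, H. Yoldaş, *On the asymptotic behaviour of a run and tumble equation for bacterial chemotaxis*, SIAM J. Math. Anal. 55 (2023); arXiv:2103.16524.
8. J. Evans, H. Yoldaş, *Trend to equilibrium for run and tumble equations with non-uniform tumbling kernels*, arXiv:2307.03469.
9. N. Fétique, *Long-time behaviour of generalised Zig-Zag process*, arXiv:1710.01087.
10. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.
11. B. Hajek, *Hitting-time and occupation-time bounds implied by drift analysis with applications*, Adv. Appl. Probab. 14 (1982).
12. S. P. Meyn, R. L. Tweedie, *State-dependent criteria for convergence of Markov chains*, Ann. Appl. Probab. 4 (1994).
13. S. Mischler, Q. Weng, *On a linear runs and tumbles equation*, Kinet. Relat. Models 10 (2017); arXiv:1602.03474.
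14. P. Monmarché, *Elementary coupling approach for non-linear perturbation of Markov processes with mean-field jump mechanisms and related problems*, arXiv:1809.10953.
15. H. Yoldaş, *On quantitative hypocoercivity estimates based on Harris-type theorems*, arXiv:2203.00096.
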